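\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs,microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathsf{E}}
\newcommand{\PR}{\mathsf{P}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}

\title{Common-Value First-Price Auctions\\ Need Not Have an Equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Predictions about bidding for an asset of common value presuppose that the auction has an
equilibrium. We study whether a first-price auction always has one when the bidders' information
is not assumed to be both affiliated and monotonically related to the value. With two bidders it
does, under absolute continuity of information alone. We show that this fails for every larger
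number of bidders. There is a symmetric auction with one-dimensional signals, a positive
polynomial density, and a strictly increasing polynomial common value that has no equilibrium,
even in mixed or asymmetric strategies, under any tie-breaking rule based on the bids. Under
uniform tie-breaking, existence also fails with independent, identically distributed signals, and
in the mineral rights model with three possible signals. The underlying examples have no
$\varepsilon$-equilibrium for some $\varepsilon>0$, so the failure survives all small
perturbations of the primitives. The obstruction is the three-way tie, in which a bidder can be
better off than at any nearby bid.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

First-price auctions are widely used to sell assets that are worth the same to every buyer but
whose worth is uncertain. Drilling rights are the standard example~\cite{wilson1977}. What theory
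says about these auctions, from the winner's curse to the seller's revenue, is a description of
equilibrium bidding. The existence of an equilibrium is not automatic, because a bidder's payoff
jumps when its bid passes a rival's.

With private values, this discontinuity is harmless under very general
conditions~\cite{jacksonswinkels}. With interdependent values it can destroy
existence~\cite{jssz}, but the standard example relies on tied bidders who value the object
differently. The main positive results for interdependent values assume that signals are
affiliated and that values increase with them~\cite{milgromweber1982,renyzamir}. These assumptions
are restrictive. A geological survey can be informative about the depth of a deposit as well as
its size, and whether one firm's finding is good news can depend on what another firm has found.

There is a reason to expect that a pure common value makes such assumptions unnecessary. The
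bidders' payoffs always add up to the value minus the highest bid. Their sum is therefore
continuous in the bids, and breaking a tie only transfers surplus between them. We ask whether this
is enough: does every common-value first-price auction with a fixed set of bidders and
well-behaved primitives have an equilibrium? The answer is no, as soon as there are three bidders.

The mechanism is the way a tie selects the events in which a bidder wins. With one rival, the
payoff at a tie is an average of the payoffs just above and just below it. With two rivals, a tied
bidder wins half of the two-way ties but only a third of the three-way ties. If three-way ties are
bad news, tying can be strictly better than either neighboring bid. We construct auctions in which
competition pushes low bids up while the winner's curse pushes high bids down, so that many types
must pool at one bid. Those types differ enough that some of them always want to leave the pool.

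In our examples a bidder is either \emph{active} or \emph{passive}, according to its signal. The
object is attractive when exactly two bidders are active and unattractive when three are. Every
bidder is always present and may submit any nonnegative bid. The proofs add up the gains from a
few simple deviations, and assume no symmetry, monotonicity, or continuity of strategies.

\paragraph{Contributions.} The first four statements below hold for every number of bidders
$n\geq3$.
\begin{itemize}
\item \emph{An increasing common value does not give existence.} There is a symmetric auction
  with a nondecreasing value that has no $\varepsilon$-equilibrium under any tie-breaking rule
  (Theorem~\ref{thm:monotone}).
\item \emph{Independent signals do not give existence.} Under uniform tie-breaking, there is a
  symmetric auction with independent three-valued signals and no $\varepsilon$-equilibrium
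  (Theorem~\ref{thm:independent}).
\item \emph{The failure is robust.} No auction close to either example has an equilibrium. In
  particular, densities and values can be taken to be positive polynomials
  (Corollary~\ref{cor:smooth}).
\item \emph{The mineral rights model is affected.} Existence can fail when signals are
  independent and identically distributed conditional on the value (Corollary~\ref{cor:mineral}).
\item \emph{Three is the exact threshold.} With two bidders, one strategy profile is an
  equilibrium under every tie-breaking rule (Theorem~\ref{thm:two}). This part adapts a known
  argument, and we include it to identify the boundary.
\end{itemize}

\subsection{Related literature}

\paragraph{Monotone equilibria.} Milgrom and Weber~\cite{milgromweber1982} construct an
equilibrium for symmetric bidders with affiliated signals and increasing values. Maskin and
Riley~\cite{maskinriley}, Athey~\cite{athey}, and Reny and Zamir~\cite{renyzamir} treat asymmetric
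bidders. The last of these covers any number of bidders with affiliated one-dimensional signals
and monotone interdependent values. Our first example drops affiliation, and our second drops
monotonicity. Neither hypothesis can therefore be removed, even if the value is common and one
asks only for a mixed equilibrium. De Castro and Karney~\cite{decastrokarney} survey the existence
problem and its open cases.

\paragraph{Discontinuous games.} Reny's~\cite{reny1999} better-reply security is the main tool for
existence without monotonicity. Carbonell-Nicolau and McLean~\cite{cnm} develop it for Bayesian
games. The closest positive result is due to Olszewski and Siegel~\cite{olszewskisiegel}, who
study games with discontinuities only at ties and include common-value first-price auctions among
their applications. Theorem~\ref{thm:two} belongs to this line of work, and we claim no novelty
for its method: a tie can be avoided at no loss, and its resolution does not affect total payoffs.
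Our examples show that with three bidders both the first property and the conclusion can fail. By
contrast, Govindan and Wilson~\cite{govindanwilson} prove existence in all-pay auctions whenever
the density and the values are positive and continuous. The primitives in
Corollary~\ref{cor:smooth} satisfy these conditions, so the payment rule matters.

\paragraph{Examples of nonexistence.} Jackson, Simon, Swinkels, and Zame~\cite{jssz} give a
two-bidder first-price auction with no equilibrium under type-independent tie-breaking, and
restore existence by letting ties depend on reported types. Jackson~\cite{jackson2009} gives an
example for second-price and English auctions with private and common value components. The value
is not purely common in either case. The closest negative result is that of Lauermann and
Speit~\cite{lauermannspeit}, whose common-value auction has a Poisson number of bidders using a
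common strategy. Pooling arises there from uncertainty about the number of competitors, as it does
in Lauermann and Wolinsky~\cite{lauermannwolinsky}. Our active and passive signals borrow this idea
of random participation. Here, however, the set of bidders is fixed, the behavior of passive
bidders must be derived, and asymmetric and approximate equilibria are excluded as well.

\paragraph{Deviation arguments.} Lemma~\ref{lem:upward} is the uniform upward deviation of
Bergemann, Brooks, and Morris~\cite{bbm}. Comparing a tied bid with a slight overbid is classical;
Moallemi, Pai, Robinson, and Schlegel~\cite{mprs} use it to show that identically informed bidders
earn no rent under regular pure bidding. Lemma~\ref{lem:no-tie} combines overbids with underbids
for bidders whose information differs.

\section{Model}
\label{sec:model}

\subsection{Signals and values}

There are $n\geq2$ risk-neutral bidders. Bidder $i$ observes a signal $t_i$ in a Polish space
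$T_i$, and the profile $t$ has distribution $P$. The object has the same nonnegative, integrable
value for every bidder. Only its expectation given all signals matters, and we denote this by
$V(t)$. We call $(P,V)$ an \emph{auction}. It is \emph{symmetric} if $P$ and $V$ are invariant
under permutations of the bidders. Information is \emph{absolutely continuous} if $P$ has a density
with respect to the product of its marginals~\cite{milgromweber1985}. All our examples have this
property.

\subsection{Bidding and equilibrium}

Each bidder submits a bid in $[0,\infty)$. Write $X$ for the highest bid. A \emph{tie-breaking
rule} is a measurable map from the vector of bids to a probability distribution on the highest
bidders. The \emph{uniform rule} treats them equally. The winner receives $V-X$, and the others
receive zero. Under every rule, a bidder's probability of winning is nondecreasing in its bid, and
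a bid of zero yields a nonnegative payoff.

A strategy assigns a distribution of bids to each signal, measurably. A profile of strategies is
an \emph{$\varepsilon$-equilibrium} if no bidder can raise its ex ante expected payoff by more than
$\varepsilon$. An \emph{equilibrium} is a $0$-equilibrium.

We write $x+$ and $x-$ for the limits of bids decreasing and increasing to $x$. Thus $x+$ pays $x$
and wins all ties at $x$, while $x-$ pays $x$ and loses them. Their payoffs are limits of feasible
payoffs, so the equilibrium inequalities apply to them (to $x-$ when $x>0$).

\begin{lemma}[Uniform upward deviation]
\label{lem:upward}
In an $\varepsilon$-equilibrium, for every $x\geq0$,
\[
 (n-1)\,\E[V-x;\,X\leq x]\leq\E(x-X)_+ +n\varepsilon .
\]
\end{lemma}

\begin{proof}
Let one bidder replace every bid at most $x$ by $x+$. It then receives $V-x$ on $\{X\leq x\}$, and
its payoff elsewhere is unchanged. Adding the $n$ resulting inequalities gives
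$n\E[V-x;X\leq x]\leq\E[V-X;X\leq x]+n\varepsilon$. Now write $V-X=(V-x)+(x-X)$.
\end{proof}

\section{Two bidders}
\label{sec:two}

With two bidders, a tie is never better than both of its neighbors. This allows us to pass to the
limit from auctions with finitely many bids.

\begin{theorem}[Existence with two bidders]
\label{thm:two}
Every two-bidder auction with absolutely continuous information has a strategy profile that is an
equilibrium under every tie-breaking rule.
\end{theorem}

\begin{proof}
Let $\lambda_1,\lambda_2$ be the marginals of $P$. A Bayesian game with finitely many actions,
integrable payoffs, and absolutely continuous information has an
equilibrium~\cite{milgromweber1985,balder}. Let $\sigma^k$ be one under the uniform rule when bids
are restricted to multiples of $2^{-k}$ in $[0,k]$. Regard $\sigma_i^k$ as a measure on
$T_i\times[0,\infty)$ with first marginal $\lambda_i$.

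No bidder gains by replacing all bids above $M$ by zero, so $\E^k[X;X>M]\leq\E^k[V;X>M]$. Taking
$M=0$ gives $\E^kX\leq\E V$. Hence the bids are tight, and the same inequality shows that $X$ is
uniformly integrable. Along a subsequence, $\sigma_i^k$ converges weakly to a strategy $\sigma_i$,
and the equilibrium payoffs converge to numbers $\pi_i$. For $\varphi\in L^1(\lambda_1\otimes\lambda_2)$
and any bounded continuous function $c$ of the bids,
\begin{equation}
 \int\varphi c\,d(\sigma_1^k\otimes\sigma_2^k)\longrightarrow
 \int\varphi c\,d(\sigma_1\otimes\sigma_2).
 \label{eq:convergence}
\end{equation}
Indeed, $\varphi$ can be approximated in $L^1$ by bounded continuous functions, with an error
uniform in $k$. Total payoff is $\E V-\E X$. By \eqref{eq:convergence} and uniform integrability,
the payoffs at $\sigma$ therefore add up to $\pi_1+\pi_2$ under every rule.

Fix a rule, and let $U(t_i,x)$ be bidder $i$'s interim payoff from $x$ against $\sigma_j$. For
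$x>0$ it is a convex combination of $U(t_i,x-)$ and $U(t_i,x+)$. Also $U(t_i,0)\leq U(t_i,0+)$,
since $V\geq0$. Consequently $\sup_xU(t_i,x)=\sup_{x\in D}U(t_i,x)$, where $D$ is a countable dense
set of positive bids containing no atom of the rival's bid distribution.

Take a finite $F\subset D$. In the $k$th game, bidder $i$ can choose the maximizer of
$U(t_i,\cdot)$ on $F$ and round it to the grid. No point of $F$ is an atom, so we can approximate
the indicators of winning by continuous functions in \eqref{eq:convergence}. The payoff of this
deviation thus converges to $\E\max_{x\in F}U(t_i,x)$, which must be at most $\pi_i$. Letting $F$
increase to $D$ shows that no strategy earns more than $\pi_i$ against $\sigma_j$. The two payoffs
at $\sigma$ add up to $\pi_1+\pi_2$, so both bidders attain these bounds.
\end{proof}

\begin{remark}[Three-way ties]
Suppose that, at some bid, the events with exactly one tied rival carry expected surplus $1$ and
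those with two tied rivals carry expected surplus $-1$. The two neighboring bids then have the same
payoff, and a uniform tie earns $1/2-1/3$ more. This is the only step of the proof that breaks down
for $n\geq3$.
\end{remark}

\section{More than two bidders}
\label{sec:many}

From now on $n\geq3$ and $\kappa:=1/(n-2)$. Constants in $O(\cdot)$ depend only on $n$. We first
give a criterion for a tie to occur. We then construct an auction in which the criterion holds but
ties are impossible.

\subsection{A criterion for ties}

For $v\in[0,1]^n$, let $v_{(k)}$ be the $k$th largest coordinate, and put
\[
 e_2(v):=\sum_{i<j}v_iv_j,\qquad e_3(v):=\sum_{i<j<k}v_iv_jv_k,\qquad
 \Lambda(v):=\sum_{i<j}v_iv_j(v_i+v_j).
\]
Every pair belongs to $n-2$ triples. Bounding the smallest coordinate of each triple by $v_{(3)}$,
or applying the arithmetic--geometric mean inequality within each triple, gives the last two of the
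inequalities
\begin{equation}
 v_{(2)}^2\leq e_2(v),\qquad \kappa e_3(v)\leq v_{(3)}e_2(v),\qquad
 \kappa e_3(v)\leq\Lambda(v)/6 .
 \label{eq:symmetric}
\end{equation}
For independent real random variables $b_1,\dots,b_n$, write
\[
 q_i(x):=\PR(b_i\leq x),\qquad m_i(x):=\PR(b_i>x),\qquad a_i(x):=\PR(b_i=x).
\]
Inclusion--exclusion gives
\begin{equation}
 \kappa\sum_{i<j<k}\PR(\text{at least two of $b_i,b_j,b_k$ exceed $x$})
 =e_2(m(x))-2\kappa e_3(m(x)).
 \label{eq:two-of-three}
\end{equation}

\begin{lemma}[A forced tie]
\label{lem:forced}
Let $0<\gamma\leq c/4$. Suppose that $m_{(2)}(x_*)>\gamma$ and
\[
 e_2(m(x))\,\bigl[c-m_{(3)}(x)\bigr]\leq c\gamma^2/4\qquad\text{for all }x\geq x_*.
\]
Then there are $\bar x>x_*$ and two indices $i$ with $a_i(\bar x)\geq c/2$ and
$m_i(\bar x)\leq\gamma$.
\end{lemma}

\begin{proof}
Let $\bar x:=\inf\{x:m_{(2)}(x)\leq\gamma\}$. Right continuity gives $m_{(2)}(\bar x)\leq\gamma$,
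so $\bar x>x_*$. For $x_*\leq x<\bar x$ we have $e_2(m(x))>\gamma^2$, and hence
$m_{(3)}(x)\geq3c/4$. Letting $x\uparrow\bar x$, we find three indices with
$\PR(b_i\geq\bar x)\geq3c/4$. At least two of them have $m_i(\bar x)\leq\gamma\leq c/4$.
\end{proof}

\subsection{An auction with an increasing value}
\label{sec:monotone}

Each signal lies in $\{\lo\}\cup[0,1]\cup\{\hi\}$, with $\lo$ below and $\hi$ above the interval. A
bidder with signal $s_i\in[0,1]$ is \emph{active}, with \emph{strength} $s_i$. The other two
signals are \emph{passive}. Fix a small $\eta>0$. The prior is proportional to the measure $\mu$ in
Table~\ref{tab:example}. In each configuration, the strengths of the active bidders are independent
and uniform.

\begin{table}[ht]
\caption{The configurations of the first auction.}
\label{tab:example}
\centering\small
\begin{tabular}{@{}llll@{}}
\toprule
One for each & Signals & Weight & Value\\
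\midrule
pair $\{i,j\}$ & $i,j$ active, all others $\hi$ & $1$ & $100+s_i+s_j$\\
triple $\{i,j,k\}$ & $i,j,k$ active, all others $\hi$ & $\kappa/40$ & $0$\\
bidder $i$ & $i$ has $\hi$, all others $\lo$ & $1/\eta$ & $0$\\
\bottomrule
\end{tabular}
\end{table}

These values extend to a symmetric nondecreasing function of all signals. If no signal is $\lo$ and
at most two are active, let $V$ be $100$ plus the two smallest signals, reading $\hi$ as $1$.
Otherwise let $V=0$.

\begin{theorem}[Nonexistence under every rule]
\label{thm:monotone}
For every $n\geq3$ and all sufficiently small $\eta$, there is $\varepsilon>0$ such that this
auction has no $\varepsilon$-equilibrium under any tie-breaking rule.
\end{theorem}

To see the conflict, consider symmetric increasing bids near $100$. At a tie between active types
of strength $s$, the surplus from winning at price $100$ is $2s-2.5s$. It falls with $s$, which
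suggests pooling. But a pool turns out to require a coefficient of at least $3$ in place of $2.5$.
The proof establishes both facts for arbitrary strategies.

For the rest of the section, measure payoffs with $\mu$, and fix a rule and a profile at which no
bidder can gain more than $\eta^2$. This corresponds to $\varepsilon$ equal to $\eta^2$ divided by
the mass of $\mu$. Let $(s_i,b_i)$ be bidder $i$'s strength and bid when active, drawn
independently across bidders. The notation $q_i,m_i,a_i$ refers to these bids.

\begin{lemma}[Range of bids]
\label{lem:range}
At either passive signal, a bidder bids at least $1$ with probability $O(\eta)$. Moreover,
$m_i(103)=O(\eta)$.
\end{lemma}

\begin{proof}
A bidder can bid zero whenever it is passive, so the total payoff of passive bidders is at least
$-n\eta^2$. They earn at most $102\binom n2$ in the first two rows of the table. Hence the expected
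highest bid in each configuration of the last row is $O(\eta)$. Each passive signal of each bidder
occurs in one of these configurations, and Markov's inequality gives the first claim. A bid above
$103$ loses at least $1$ whenever it wins. Replacing such bids by zero shows that
$\mu(X>103)\leq n\eta^2$, which gives the second.
\end{proof}

We can therefore assume, at a cost of $O(\eta)$ in any bounded expression over the first two rows,
that all passive bids are below $1$.

\subsection{Ties are impossible}

\begin{lemma}[No common atoms]
\label{lem:no-tie}
For every $x\in[1,103]$, we have $\Lambda(a(x))=O(\eta)$.
\end{lemma}

\begin{proof}
An active bidder's interim payoff has the form $U_i(s,y)=U_i(0,y)+sB_i(y)$. Here $B_i(y)$ is the
sum, over $j\neq i$, of the probability that bid $y$ wins in the configuration $\{i,j\}$. It is
bounded and nondecreasing in $y$. Because the slopes are bounded, finitely many bids approximate
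$\sup_yU_i(s,y)$ uniformly in $s$. The expected shortfall of $U_i(s_i,b_i)$ from this supremum is
therefore at most $\eta^2$. Call a bid \emph{good} for $s$ if its shortfall is at most $\eta$. The
bid $b_i$ is good for $s_i$ with probability at least $1-\eta$.

Write $a_i=a_i(x)$, and define
\[
 D_i^+(s):=U_i(s,x+)-U_i(s,x),\qquad D_i^-(s):=U_i(s,x)-U_i(s,x-).
\]
These are bounded affine functions. Their slopes $\beta_i^+,\beta_i^-$ are nonnegative, and
$\beta_i^++\beta_i^-=B_i(x+)-B_i(x-)\geq\sum_{j\neq i}a_j-O(\eta)$. We claim that
\begin{equation}
 \E\bigl[D_i^+(s_i)-D_i^-(s_i);\,b_i=x\bigr]\leq-\frac{a_i^2}{2}\sum_{j\neq i}a_j+O(\eta).
 \label{eq:spread}
\end{equation}
If $x$ is good for no strength, then $a_i\leq\eta$ and there is nothing to prove. Otherwise let
$\underline s$ and $\bar s$ be the infimum and supremum of the strengths for which it is good. Then
$D_i^+(\bar s)\leq\eta$ and $D_i^-(\underline s)\geq-\eta$, so for every $s$,
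\[
 D_i^+(s)-D_i^-(s)\leq2\eta-\beta_i^+(\bar s-s)-\beta_i^-(s-\underline s).
\]
The measure $\PR(s_i\in\cdot\,,\,b_i=x)$ has mass $a_i$ and density at most one. It puts mass at
most $\eta$ outside $[\underline s,\bar s]$. The integrals of $\bar s-s$ and $s-\underline s$
against it are thus each at least $(a_i-\eta)_+^2/2-\eta\geq a_i^2/2-2\eta$. This proves
\eqref{eq:spread}.

We now compute the sum of the left sides of \eqref{eq:spread}. Consider an outcome in which all
passive bids are below $1$, exactly $N\geq1$ active bidders bid $x$, and nobody bids more. The
winning probabilities of these $N$ bidders add up to one, whatever the rule. Their gains from
moving separately to $x+$ add up to $(N-1)(V-x)$. Their losses from moving separately to $x-$ add
up to $V-x$ if $N\geq2$, and to zero if $N=1$. The difference is $(N-2)_+(V-x)$, so only three-way
ties contribute. Summing \eqref{eq:spread} over $i$ gives
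\[
 -\frac{x}{40}\,\kappa e_3(a)\leq-\frac12\Lambda(a)+O(\eta).
\]
By \eqref{eq:symmetric}, the left side is at least $-(103/240)\Lambda(a)$. Since $103/240<1/2$, the
claim follows.
\end{proof}

The common value is what makes this calculation independent of the rule. All tied bidders attach
the same surplus to each outcome, so their individual winning probabilities cancel in the sum.

\subsection{A tie is necessary}

\begin{proof}[Proof of Theorem~\ref{thm:monotone}]
Set $x_*:=99.75$. We first show that nearly all active bids of at least two bidders exceed $x_*$,
and then find a tie above $x_*$.

\emph{Low bids.} Put $h(x):=e_2(q(x))$. For $1\leq x\leq x_*$, let an active bidder replace every
bid at most $x$ by $x+$. Write
\[
 S(x):=\sum_{i<j}\E[100+s_i+s_j-x;\ b_i,b_j\leq x]\geq(100-x)h(x).
\]
Summed over bidders, the replaced bids earn at most $S(x)+\int_0^xh$. Indeed, they earn nothing
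positive in a triple, and $\E(x-\max\{b_i,b_j\})_+=\int_0^xq_iq_j$. The $n$ separate deviations
earn $2S(x)-3(x/40)\kappa e_3(q(x))+O(\eta)$ in their place. Using \eqref{eq:symmetric}, we obtain
\begin{equation}
 \Bigl[100-x-\frac{3x}{40}\,q_{(3)}(x)\Bigr]h(x)\leq\int_0^xh(y)\,dy+O(\eta).
 \label{eq:low}
\end{equation}
Since $h$ is nondecreasing, taking $x=1$ gives $h(1)=O(\eta)$.

Let $\underline x$ be the smallest $x$ with $q_{(3)}(x)\geq1/60$. Then $\underline x>1$ for small
$\eta$. For $x\in[1,x_*]$ with $x<\underline x$, the bracket in \eqref{eq:low} is at least $1/8$,
and Gr\"onwall's inequality gives $h(x)=O(\eta)$. Suppose $\underline x\leq x_*$. By
\eqref{eq:symmetric}, all bidders but at most one then have $\PR(b_i<\underline x)=O(\sqrt\eta)$.
Three bidders have $q_i(\underline x)\geq1/60$, so two of them have $a_i(\underline x)\geq1/70$.
This contradicts Lemma~\ref{lem:no-tie}. Hence $\underline x>x_*$ and $h(x_*)=O(\eta)$. As
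$n\geq3$, it follows that $m_{(2)}(x_*)\geq1-O(\sqrt\eta)$.

\emph{High bids.} For $x_*\leq x\leq103$, let an active bidder replace every bid above $x$ by $x+$.
Up to $O(\eta)$, the replaced bids together earn at most $V-x$ on the event that some active bid
exceeds $x$. The separate deviations together earn $V-x$ on the event that exactly one does. The
integral of $V-x$ over the event that at least two do is therefore at least $-O(\eta)$. By
\eqref{eq:two-of-three}, with $m=m(x)$,
\[
 (102-x)\,e_2(m)-\frac{x}{40}\bigl[e_2(m)-2\kappa e_3(m)\bigr]\geq-O(\eta).
\]
On this range $102-x-x/40\leq-6/25$ and $x/20\leq6$. Thus \eqref{eq:symmetric} gives
\[
 e_2(m(x))\bigl[1/25-m_{(3)}(x)\bigr]\leq O(\eta).
\]
The same bound holds for $x>103$ by Lemma~\ref{lem:range}. Apply Lemma~\ref{lem:forced} with
$c=1/25$ and $\gamma=1/100$. Two bidders have atoms of mass at least $1/50$ at some $\bar x>x_*$,
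and $\bar x\leq103$ by Lemma~\ref{lem:range}. This contradicts Lemma~\ref{lem:no-tie} for small
$\eta$. None of the constants depends on the rule.
\end{proof}

\section{Independent signals}
\label{sec:independent}

The preceding example uses correlation to keep passive bidders away from the relevant prices. With
independent signals they compete at nearly the same prices as active bidders, and we must show that
the two groups separate. Throughout this section, ties are broken uniformly.

\subsection{The auction}

Let $\nu:=1/(1000n)$, and fix a small $\rho>0$. Signals are independent and take the values
$0,1,2$, with probabilities proportional to the weights $1$, $\rho(1-\nu)$, and $\rho\nu$. Signal
$0$ is passive and the others are active. Put $L:=2/\rho$ and $V:=L+Z$, where
\begin{equation}
 Z:=\begin{cases}
 0&\text{if at most one bidder is active},\\
 0.7&\text{if exactly two are active and both have signal }1,\\
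 0.9&\text{if exactly two are active and at least one has signal }2,\\
 -\kappa/\rho&\text{if at least three are active}.
 \end{cases}
 \label{eq:Z}
\end{equation}

\begin{theorem}[Nonexistence with independent signals]
\label{thm:independent}
For every $n\geq3$ and all sufficiently small $\rho$, this auction has no $\varepsilon$-equilibrium
under the uniform rule for $\varepsilon=\nu\rho^7/(1+\rho)^n$.
\end{theorem}

Suppose that it has one. Subtract $L$ from values and bids, so that the value is $Z$ and bids lie
in $[-L,\infty)$. Measure payoffs with the product $\mu$ of the weights. No bidder can then gain
more than $\nu\rho^7$. Bidder $i$'s interim payoff at signal $s$ is
\begin{equation}
 U_i(s,x)=Y_i(s,x)-xQ_i(x).
 \label{eq:interim}
\end{equation}
Here $Q_i(x)$ is the probability of winning, summed over rival signals with their weights, and
$Y_i(s,x)$ is the same sum with the additional factor $Z$. By independence, $Q_i$ does not depend
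on $s$. From \eqref{eq:Z},
\begin{equation}
 \int|Z|\,d\mu=O(\rho^2),\qquad Y_i(0,x)=O(\rho^2),\qquad Y_i(s,x)=O(\rho)\quad(s=1,2).
 \label{eq:orders}
\end{equation}
Profiles with four or more active bidders contribute only $O(\rho^3)$ to the first expression and
$O(\rho^2)$ to the last.

Call a bid \emph{good} for a signal if its interim payoff is within $\rho^3$ of the supremum. Every
signal has weight at least $\rho\nu$, so its expected shortfall is at most $\rho^6$. Hence every
signal uses good bids with probability at least $1-\rho^3$.

For each bidder, independently draw a passive bid $d_i$, an active signal and bid $(s_i,b_i)$, and a
uniform lottery ticket for breaking ties. In \emph{configuration} $J$, which has weight
$\rho^{|J|}$, the bidders in $J$ are active and the rest are passive. We use the same draws in every
configuration. The notation $q_i,m_i,a_i$ again refers to the active bids $b_i$.

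\subsection{Separation from the passive bids}

Passive bidders nearly maximize $-xQ_i(x)$. As a result, any bidder can pass almost all passive
bids at almost no loss in this term.

\begin{lemma}[The passive price level]
\label{lem:level}
There is $x_*=O(\rho)$ such that, for every bidder $i$ and every bid $x$,
\[
 \PR(d_i>x_*)\leq\rho,\qquad -xQ_i(x)\leq-x_*Q_i(x_*+)+O(\rho^2).
\]
\end{lemma}

Appendix~\ref{app:level} proves this lemma. It implies that $Q_i=1+O(\rho)$ at every bid above
$x_*$, and at $x_*+$.

\begin{lemma}[Active bids are higher]
\label{lem:separate}
We have $e_2(q(x_*))=O(\rho)$.
\end{lemma}

\begin{proof}
Let an active bidder replace every bid at most $x_*$ by $x_*+$. By Lemma~\ref{lem:level}, the price
term in \eqref{eq:interim} costs it at most $O(\rho^3)$ ex ante. It remains to compare the value
terms.

Let $E_J$ be the event that $b_i\leq x_*$ for all $i\in J$. Let $F_J\subset E_J$ be the event that,
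in addition, a passive bidder wins in configuration $J$. With $Z$ evaluated in configuration $J$,
put
\[
 S:=\sum_{|J|=2}\E[Z;E_J],\qquad K:=\kappa\sum_{|J|=3}\PR(E_J),
\]
and define $S',K'$ in the same way with $F_J$ in place of $E_J$. Up to $O(\rho^3)$, the value terms
of the replaced bids add up to $\rho^2[(S-S')-(K-K')]$. Those of the separate deviations add up to
$\rho^2(2S-3K)$. Therefore
\[
 (S-2K)+(S'-K')\leq O(\rho).
\]
If a triple $J$ contains a pair $I$, then $E_J\subset E_I$. Also $F_J\subset F_I$, because a passive
bidder who defeats all members of $J$ is still passive in configuration $I$ and defeats both of its
members. Averaging over the three pairs in each triple gives
\[
 K\leq\frac13\sum_{|I|=2}\PR(E_I),\qquad K'\leq\frac13\sum_{|I|=2}\PR(F_I).
\]
Since $Z\geq0.7$ for pairs, $S'\geq K'$ and $S-2K\geq(0.7-2/3)\,e_2(q(x_*))$.
\end{proof}

\subsection{The highest tie}

\begin{proof}[Proof of Theorem~\ref{thm:independent}]
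\emph{There is a tie.} For $x\geq x_*$, let an active bidder replace every bid $b>x$ by $x+$. Its
interim payment falls by
\[
 bQ_i(b)-xQ_i(x+)\geq x\,[Q_i(b)-Q_i(x+)]\geq-O(\rho^2),
\]
since $x\geq-O(\rho)$ and the bracket is nonnegative and $O(\rho)$. Summed over the separate
deviations, and up to $O(\rho^3)$, the value lost is $Z$ on the event that at least two active bids
exceed $x$. This loss must be at least $-O(\rho^3)$. Dividing by $\rho^2$ and using
\eqref{eq:two-of-three}, with $m=m(x)$,
\[
 0.9\,e_2(m)-\bigl[e_2(m)-2\kappa e_3(m)\bigr]\geq-O(\rho).
\]
By \eqref{eq:symmetric}, $e_2(m)[1/20-m_{(3)}]\leq O(\rho)$. Lemma~\ref{lem:separate} gives
$m_{(2)}(x_*)\geq1-O(\sqrt\rho)$. Apply Lemma~\ref{lem:forced} with $c=1/20$ and $\gamma=\nu/2$.
After relabeling, there is $\bar x>x_*$ with
\begin{equation}
 a_1(\bar x)\geq1/40,\qquad a_2(\bar x)\geq1/40,\qquad m_1(\bar x)\leq\nu/2 .
 \label{eq:top-tie}
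\end{equation}
At signal $1$, bidder $1$ bids $\bar x$ with probability at least $1/40-\nu>\rho^3$. So $\bar x$ is
good for that signal. Comparing it with the bid $0$ and using \eqref{eq:orders} gives
$\bar x=O(\rho)$.

\emph{Signal $2$ leaves the tie.} Evaluate $a_j$ and $m_j$ at $\bar x$, and put
$\ell_j:=1-a_j-m_j$. With all sums over the rivals of bidder $1$, define
\[
 A_1:=\sum_ja_j,\qquad A_2:=\sum_{j<k}a_ja_k,\qquad R:=\sum_{j\neq k}a_jm_k\geq0 .
\]
Let $D^+(s):=U_1(s,\bar x+)-U_1(s,\bar x)$ and $D^-(s):=U_1(s,\bar x)-U_1(s,\bar x-)$. Price terms
and passive bids above $x_*$ contribute $O(\rho^2)$ to these differences. Against one active rival
$j$, each step raises the winning probability by $a_j/2$. Against two active rivals $j,k$, each
raises it by $(a_j\ell_k+a_k\ell_j)/2$, plus $2a_ja_k/3$ for the upper step and $a_ja_k/3$ for the
lower step. Moreover,
\[
 \sum_{j<k}(a_j\ell_k+a_k\ell_j)=(n-2)A_1-2A_2-R .
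\]
An active rival has signal $2$ with probability $\nu$. Consequently,
\begin{align*}
 D^+(2)/\rho&=-0.05A_1+\kappa\,(A_2/3+R/2)+O(\rho),\\
 D^-(1)/\rho&\leq-0.15A_1+0.1n\nu+\kappa\,(2A_2/3+R/2)+O(\rho).
\end{align*}
Since $A_1\geq1/40$,
\[
 2D^+(2)-D^-(1)\geq\rho\,\bigl[0.05A_1-0.1n\nu-O(\rho)\bigr]\geq\rho/1000 .
\]
Goodness gives $D^-(1)\geq-\rho^3$. Hence $D^+(2)\geq\rho/3000$ for small $\rho$.

Changing a bidder's signal from $1$ to $2$ never lowers $Z$, so $U_1(2,x)-U_1(1,x)$ is nondecreasing
in $x$. For every $x\leq\bar x$, it follows that
\[
 U_1(2,\bar x+)-U_1(2,x)\geq D^+(2)+U_1(1,\bar x)-U_1(1,x)\geq\rho/3000-\rho^3>\rho^3 .
\]
No bid at most $\bar x$ is therefore good for signal $2$. Thus $m_1(\bar x)\geq\nu(1-\rho^3)$,
contradicting \eqref{eq:top-tie}.
\end{proof}

Unlike Theorem~\ref{thm:monotone}, this argument uses the uniform rule. We do not know whether an
example with independent signals can exclude all rules for every $n$.

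\section{Smooth primitives and mineral rights}
\label{sec:robust}

\subsection{Perturbations}

The absence of approximate equilibria lets us change the primitives. Write $\|\cdot\|$ for the total
variation norm, and $VP$ for the measure with density $V$ with respect to $P$.

\begin{lemma}[Nearby auctions]
\label{lem:perturb}
Suppose $(P,V)$ has no $\varepsilon$-equilibrium under some rule. Let $(P',V')$ have the same signal
spaces, let $V$ and $V'$ be bounded by $M$, and suppose
\[
 \|V'P'-VP\|+M\|P'-P\|\leq\varepsilon/2 .
\]
Then $(P',V')$ has no equilibrium under that rule.
\end{lemma}

\begin{proof}
A bid above $M$ loses money whenever it wins, and is never better than zero. In an equilibrium of
$(P',V')$ we therefore have $X\leq M$ almost surely. After a change on null sets, all bids are at
most $M$, and in either auction we need only consider deviations to such bids. For these
strategies, payoffs in the two auctions differ by at most $\varepsilon/2$. The profile would be an
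$\varepsilon$-equilibrium of $(P,V)$.
\end{proof}

\begin{corollary}[Polynomial primitives]
\label{cor:smooth}
For every $n\geq3$ there are symmetric auctions with signals in $[0,1]$ and the following
properties.
\begin{enumerate}
\item The density is a positive polynomial, the value is a positive polynomial that is strictly
  increasing in every signal, and there is no equilibrium under any tie-breaking rule.
\item The signals are independent and uniform, the value is a positive polynomial, and there is no
  equilibrium under the uniform rule.
\end{enumerate}
\end{corollary}

\begin{proof}
In the auction of Theorem~\ref{thm:monotone}, rescale strengths to $[1/3,2/3]$. Replace $\lo$ and
$\hi$ by independent uniform draws from $[0,1/3)$ and $(2/3,1]$. These draws are only private
randomization devices: averaging over them turns an $\varepsilon$-equilibrium of the new auction
into one of the old. The density and the value are now bounded, symmetric, and continuous almost
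everywhere, and the value is nondecreasing.

Their Bernstein polynomials converge boundedly almost everywhere, and preserve symmetry,
monotonicity, and bounds. Add a small positive constant to the approximate density and normalize
it. Add a small positive multiple of $1+\sum_it_i$ to the approximate value.
Lemma~\ref{lem:perturb} gives the first claim. For the second, represent the three signals of
Theorem~\ref{thm:independent} by subintervals of $[0,1]$ of the appropriate lengths, and approximate
only the value.
\end{proof}

\subsection{Conditionally independent signals}

In the \emph{mineral rights model}~\cite{wilson1977,milgromweber1982}, the value is drawn first, and
the signals are independent and identically distributed conditional on it. The usual analysis adds
a monotone likelihood ratio condition. That condition cannot simply be dropped.

\begin{corollary}[Mineral rights]
\label{cor:mineral}
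For every $n\geq3$ there is a mineral rights model with no equilibrium under the uniform rule. It
has finitely many positive values and three signals, each of which has positive probability at
every value.
\end{corollary}

\begin{proof}
Take $P=p^{\otimes n}$, $Z$, $L$, and $\varepsilon$ from Section~\ref{sec:independent}, and put
$M:=L+1$. Choose a relatively open neighborhood $N$ of $p$ among the full-support distributions on
$\{0,1,2\}$. Make it so small that every mixture $P'$ of distributions $r^{\otimes n}$, $r\in N$,
satisfies
\[
 (L+M)\|P'-P\|\leq\varepsilon/2,\qquad
 Z'(t):=Z(t)\frac{P(t)}{P'(t)}\in[-3L/4,\,1].
\]
The functions $r^{\otimes n}$, $r\in N$, span the symmetric functions on $\{0,1,2\}^n$. Indeed, if a
symmetric $g$ is orthogonal to all of them, the homogeneous polynomial $\sum_tg(t)\prod_ir(t_i)$
vanishes on an open cone. Its coefficients are positive multiples of the values of $g$, so $g=0$.

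We can thus write $ZP=\sum_\omega c_\omega r_\omega^{\otimes n}$ as a finite sum with $r_\omega\in N$
and $c_\omega\neq0$. Choose positive probabilities $\pi_\omega$ for which the numbers
$z_\omega:=c_\omega/\pi_\omega$ are distinct, and choose $v_0>L+\max_\omega|z_\omega|$. With
probability $\pi_\omega$, let the value be $v_0+z_\omega$ and draw the signals independently from
$r_\omega$. This is a mineral rights model. Its signal distribution is
$P'=\sum_\omega\pi_\omega r_\omega^{\otimes n}$, and its expected value given the signals is
$v_0+Z'$.

Suppose it has an equilibrium. Put $\underline v:=v_0-3L/4$ and $I(x):=\E(x-X)_+$.
Lemma~\ref{lem:upward} gives $(\underline v-x)I'(x)\leq I(x)$ for almost every
$x\in[0,\underline v)$. Hence $(\underline v-x)I(x)$ is nonincreasing there. Since $I(0)=0$, we
obtain $X\geq\underline v$ almost surely.

Now raise every bid below $v_0-L$ to $v_0-L$. These bids still never win, and the payoff of every
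higher bid is unchanged. A deviation to $v_0-L$ itself is no better than $(v_0-L)+$, because the
expected value given the signals exceeds that price. We have an equilibrium with bids restricted to
$[v_0-L,\infty)$. Subtracting $v_0-L$ from bids and values gives an equilibrium of $(P',L+Z')$. But
$(L+Z')P'-(L+Z)P=L(P'-P)$, so Lemma~\ref{lem:perturb} and Theorem~\ref{thm:independent} exclude it.
\end{proof}

All of these auctions have equilibria on every finite grid of bids. For the examples in
Theorems~\ref{thm:monotone} and~\ref{thm:independent}, refining the grid does not make those
equilibria approximately optimal against unrestricted bids. Some bidder can always gain more than
$\varepsilon$ by leaving the grid.

\begin{thebibliography}{99}

\bibitem{athey} S.~Athey. Single crossing properties and the existence of pure strategy equilibria
in games of incomplete information. \emph{Econometrica}, 69(4):861--889, 2001.

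\bibitem{balder} E.~J. Balder. Generalized equilibrium results for games with incomplete
information. \emph{Mathematics of Operations Research}, 13(2):265--276, 1988.

\bibitem{bbm} D.~Bergemann, B.~Brooks, and S.~Morris. First-price auctions with general information
structures: Implications for bidding and revenue. \emph{Econometrica}, 85(1):107--143, 2017.

\bibitem{cnm} O.~Carbonell-Nicolau and R.~P. McLean. On the existence of Nash equilibrium in
Bayesian games. \emph{Mathematics of Operations Research}, 43(1):100--129, 2018.

\bibitem{decastrokarney} L.~I. de~Castro and D.~H. Karney. Equilibria existence and characterization
in auctions: Achievements and open questions. \emph{Journal of Economic Surveys}, 26(5):911--932,
2012.

\bibitem{govindanwilson} S.~Govindan and R.~Wilson. Existence of equilibria in all-pay auctions.
Research Paper 2058, Stanford Graduate School of Business, 2010.

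\bibitem{jackson2009} M.~O. Jackson. Non-existence of equilibrium in Vickrey, second-price, and
English auctions. \emph{Review of Economic Design}, 13:137--145, 2009.

\bibitem{jssz} M.~O. Jackson, L.~K. Simon, J.~M. Swinkels, and W.~R. Zame. Communication and
equilibrium in discontinuous games of incomplete information. \emph{Econometrica},
70(5):1711--1740, 2002.

\bibitem{jacksonswinkels} M.~O. Jackson and J.~M. Swinkels. Existence of equilibrium in single and
double private value auctions. \emph{Econometrica}, 73(1):93--139, 2005.

\bibitem{lauermannspeit} S.~Lauermann and A.~Speit. Bidding in common-value auctions with an unknown
number of competitors. \emph{Econometrica}, 91(2):493--527, 2023.

\bibitem{lauermannwolinsky} S.~Lauermann and A.~Wolinsky. Bidder solicitation, adverse selection,
and the failure of competition. \emph{American Economic Review}, 107(6):1399--1429, 2017.

\bibitem{maskinriley} E.~Maskin and J.~Riley. Equilibrium in sealed high bid auctions. \emph{Review
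of Economic Studies}, 67(3):439--454, 2000.

\bibitem{milgromweber1982} P.~R. Milgrom and R.~J. Weber. A theory of auctions and competitive
bidding. \emph{Econometrica}, 50(5):1089--1122, 1982.

\bibitem{milgromweber1985} P.~R. Milgrom and R.~J. Weber. Distributional strategies for games with
incomplete information. \emph{Mathematics of Operations Research}, 10(4):619--632, 1985.

\bibitem{mprs} C.~C. Moallemi, M.~M. Pai, D.~Robinson, and C.~Schlegel. The geography of
(concurrent) block proposing. arXiv preprint, October 2026.

\bibitem{olszewskisiegel} W.~Olszewski and R.~Siegel. Equilibrium existence in games with ties.
\emph{Theoretical Economics}, 18(2):481--502, 2023.

\bibitem{reny1999} P.~J. Reny. On the existence of pure and mixed strategy Nash equilibria in
discontinuous games. \emph{Econometrica}, 67(5):1029--1056, 1999.

\bibitem{renyzamir} P.~J. Reny and S.~Zamir. On the existence of pure strategy monotone equilibria
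in asymmetric first-price auctions. \emph{Econometrica}, 72(4):1105--1125, 2004.

\bibitem{wilson1977} R.~Wilson. A bidding model of perfect competition. \emph{Review of Economic
Studies}, 44(3):511--518, 1977.

\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:level}}
\label{app:level}

We use the shifted bids and the measure $\mu$ of Section~\ref{sec:independent}. Let
$u_i:=\sup_x[-xQ_i(x)]$, which is nonnegative because $x=0$ is feasible.

\emph{The price rents are small.} Put $I(x):=\int(x-X)_+\,d\mu$, so that $I(-L)=0$ and
$I'(x)=\mu(X\leq x)$ almost everywhere. By Lemma~\ref{lem:upward}, \eqref{eq:orders}, and $n\geq3$,
there is a constant $C$ such that
\[
 2|x|\,I'(x)\leq I(x)+C\rho^2\qquad\text{for almost every }x\in[-L,0).
\]
Thus $|x|^{1/2}[I(x)+C\rho^2]$ is nonincreasing on this interval, and
\[
 I(-\rho)\leq C\rho^2\sqrt{L/\rho}=O(\rho),\qquad I(0)\leq I(-\rho)+\rho(1+\rho)^n=O(\rho).
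\]
The bidders' total payoff is $\int(Z-X)\,d\mu\leq I(0)+O(\rho^2)$. By deviating to a constant bid,
bidder $i$ secures at least $u_i-O(\rho^2)$. Therefore $u_i=O(\rho)$ for every $i$.

\emph{The choice of $x_*$.} Let $G_i$ be the distribution function of $d_i$. The event
$G_i(d_i)\geq1-\rho$ has probability at least $\rho>\rho^3$. Hence there is a bid $y_i$ that is good
for signal $0$ and satisfies $G_i(y_i)\geq1-\rho$. Goodness and \eqref{eq:orders} give
\begin{equation}
 -y_iQ_i(y_i)\geq u_i-O(\rho^2).
 \label{eq:passive-good}
\end{equation}
Set $x_*:=\max_iy_i$, and suppose the maximum is attained by bidder $k$. Then
$\PR(d_i>x_*)\leq\rho$ for all $i$. In particular, under the uniform rule,
$1/(2n)\leq Q_k(x_*)\leq1+O(\rho)$.

If $x_*\geq0$, then \eqref{eq:passive-good} shows that both $x_*$ and $u_k$ are $O(\rho^2)$. If
$x_*<0$, then $|x_*|\leq2nu_k=O(\rho)$, and \eqref{eq:passive-good} gives $u_k\leq-x_*+O(\rho^2)$.
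In both cases,
\begin{equation}
 x_*=O(\rho),\qquad u_k\leq-x_*+O(\rho^2).
 \label{eq:top-passive}
\end{equation}

\emph{The other bidders.} We claim that $u_i\leq u_k+O(\rho^2)$ for $i\neq k$. If $y_i\geq0$, this
follows from \eqref{eq:passive-good}. Suppose $y_i<0$. For every bidder $j$,
\[
 Q_j(x+)=\prod_{l\neq j}H_l(x),\qquad\text{where }H_l(x):=G_l(x)+\rho\,q_l(x).
\]
Since $H_i(y_i)\geq1-\rho$ and $H_k(y_i)\leq1+\rho$,
\[
 u_k\geq-y_iQ_k(y_i+)\geq\frac{1-\rho}{1+\rho}\,\bigl[-y_iQ_i(y_i)\bigr]\geq u_i-O(\rho^2).
\]
The last step uses \eqref{eq:passive-good} and $u_i=O(\rho)$. This proves the claim. Finally,
$Q_i(x_*+)=1+O(\rho)$, so \eqref{eq:top-passive} gives $u_i\leq-x_*Q_i(x_*+)+O(\rho^2)$ for every
$i$. \qed

\end{document}
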